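\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[all,cmtip]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\co}{\colon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\Col}{\mathrm{Col}}
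\newcommand{\fillop}{\mathrm{fill}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\TrivCof}{\mathsf{TrivCof}}
\newcommand{\TrivFib}{\mathsf{TrivFib}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\TC}{\mathsf{C_t}}
\newcommand{\TF}{\mathsf{F_t}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\maps}[1]{#1\text{-}\mathsf{map}}

\title{The Frobenius condition without connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gambino and Sattler proved the (functorial) Frobenius condition for the (uniform) fibrations determined by a cylinder with connections. We drop the connections and keep the fibrations. For a cartesian interval with disjoint endpoints, the Frobenius condition holds if and only if the graph of every map into the interval is a weak equivalence, and the functorial condition holds in all slices if and only if the generic point is a fibrewise weak equivalence. For a symmetric cylinder, any finite zigzag of contracting homotopies can replace the connections. We decide both conditions for every symmetric cube category generated by Boolean operations. In cartesian cubical sets, biased and unbiased fibrations coincide, so the Frobenius condition holds, but the functorial Frobenius condition fails.
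\end{abstract}

\maketitle

\section*{Introduction}

A weak factorization system (wfs) satisfies the Frobenius condition when its left class is stable under pullback along its right class. This is the property needed to interpret $\Pi$-types, and for a model structure with pullback-stable cofibrations it amounts to right properness. Gambino and Sattler~\cite{GS} start from a class of cofibrations and a functorial cylinder, and define fibrations by lifting against the Leibniz products of cofibrations with the two endpoint inclusions. They prove the Frobenius condition for these fibrations~\cite[Theorem~3.8]{GS}, and its functorial version for the algebraic weak factorization system (awfs) of uniform fibrations~\cite[Theorem~7.8]{GS}. Both theorems assume that the cylinder has two connections. This paper determines what happens when that assumption is removed.

Later work dealt with the absence of connections by changing the fibrations. Coquand~\cite{Co} proposed to lift from an arbitrary generalized point of a cartesian interval. The resulting \emph{unbiased} fibrations satisfy the Frobenius condition~\cite{ABCFHL,Aw,HR,Ba}, and so do the fibrations of Cavallo, M\"ortberg and Swan~\cite{CMS}, which have such lifts up to homotopy. For the original, \emph{biased}, fibrations, Cavallo and Sattler showed that the two notions agree in cartesian cubical sets with a single connection~\cite[Corollary~4.23]{CS}. Bezem, Coquand and Huber~\cite{BCH} had earlier constructed $\Pi$-types by hand in cubical sets with neither connections nor diagonals. Barton~\cite{Ba} notes that the condition can fail if only one endpoint is used. We know of no earlier necessary and sufficient condition for the fibrations of~\cite{GS}, and of no earlier decision of the case of cartesian cubical sets.

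We first show that, for a symmetric cylinder, the connections can be replaced by any finite zigzag of homotopies contracting the cylinder to one end, with no equations imposed at the endpoints (Theorem~\ref{thm:contractible}). For a cartesian cylinder we obtain an exact criterion: the Frobenius condition holds if and only if the graph of every map into the interval is a weak equivalence (Theorem~\ref{thm:cartesian}). Thus unbiased lifting up to homotopy, which was introduced as a sufficient condition, is also necessary. The criterion fails for a simplicial interval with three vertices (Example~\ref{ex:simplicial}), so the connections cannot simply be omitted.

We then transfer these results to awfs's by applying them in categories of diagrams. For a cartesian interval $I$, the functorial Frobenius condition holds in every slice if and only if a single map, the generic point of $I$, is a weak equivalence in the slice over $I$ (Theorem~\ref{thm:generic}). This covers intervals that are groups, which need not be contractible. For a class of presheaf categories that includes the cartesian cubical sets considered here, we prove that the functorial Frobenius condition in the category itself already forces this condition on the generic point (Theorem~\ref{thm:converse}).

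As an application, we decide both conditions for all cube categories with symmetries that are generated by a set of Boolean operations, with or without diagonals (Theorem~\ref{thm:classification}). Three behaviours occur: both conditions hold, neither holds, or only the ordinary one holds. The last is the case of cartesian cubical sets. There the biased and unbiased fibrations are the same maps (Proposition~\ref{prop:unbiased}), and yet the biased uniform fibrations violate the functorial Frobenius condition. So the two theorems of~\cite{GS}, which have parallel proofs in the presence of connections, have different ranges of validity without them.

\subsection*{Remark}
For a cartesian interval with disjoint endpoints, which covers both running examples of~\cite{GS}, our general results assume nothing beyond the hypotheses of that paper, less the connections. For other cylinders we assume a symmetry and a boundary condition, so we do not recover the results of~\cite{GS} for non-symmetric cylinders. In Theorem~\ref{thm:converse}, the hypothesis on the cofibrations cannot be dropped (Remark~\ref{rem:sharp}); we do not know whether those on the site can. We reason classically, and we form functor categories with large domain in a larger universe. References to~\cite{GS} use the numbering in which the introduction is unnumbered.

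\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes the setting and Section~\ref{sec:we} collects facts on weak equivalences. Section~\ref{sec:frob} treats wfs's. Sections~\ref{sec:functorial} and~\ref{sec:presheaf} treat awfs's, first in general and then in presheaf categories. Section~\ref{sec:cubes} contains the classification for cubical sets.

\section{Background}\label{sec:background}

Let $\cE$ be a locally presentable and locally cartesian closed category. By a \emph{cylinder} we mean a left adjoint endofunctor $I\otimes(-)$ with natural transformations $\delta^0,\delta^1\co \Id\to I\otimes(-)$ and a common retraction $\eps$. All our cylinders are \emph{symmetric}: some natural automorphism of $I\otimes I\otimes X$ exchanges $\delta^k_{I\otimes X}$ and $I\otimes\delta^k_X$ for $k=0,1$. We put $\partial=[\delta^0,\delta^1]$. A map $m\co A\to B$ has Leibniz products
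\[
\delta^k\hot m\co (I\otimes A)+_A B\to I\otimes B,
\qquad
\partial\hot m\co (I\otimes A)+_{A+A}(B+B)\to I\otimes B .
\]
The right adjoints of these operations on arrows are the \emph{Leibniz exponentials}. A cylinder is \emph{cartesian} if it is the product with an object $I$ having two points $0,1\co 1\to I$ whose pullback is initial.

For an awfs $(\LL,\RR)$, we write $\maps{\LL}$ and $\maps{\RR}$ for the categories of coalgebras and algebras of the underlying copointed and pointed endofunctors. The \emph{functorial Frobenius condition} asks that pullback lift to a functor $\maps{\LL}\times_\cE\maps{\RR}\to\maps{\LL}$, the fibre product being taken over codomains. It implies the Frobenius condition for the underlying wfs.

\begin{definition}\label{def:suitable}
A cofibrantly generated wfs $(\Cof,\TrivFib)$ on $\cE$ is \emph{suitable} if every map $0\to X$ is a cofibration and cofibrations are closed under pullback and under $\partial\hot(-)$. An awfs $(\CC,\TF)$, cofibrantly generated by a small category $\cI$, is \emph{suitable} if these three operations lift to functors $\cE\to\maps{\CC}$, $\maps{\CC}\times_\cE\cE^\to\to\maps{\CC}$ and $\maps{\CC}\to\maps{\CC}$.
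\end{definition}

In~\cite{GS}, closure is required under $\delta^k\hot(-)$ instead of $\partial\hot(-)$. Our condition implies that one, since $\delta^k\hot m$ is a pushout of $m$ followed by $\partial\hot m$. For a cartesian cylinder the two are equivalent: as pushouts are stable under pullback, $\partial\hot m$ is the pullback of $\delta^0\hot(\delta^1\hot m)$ along the diagonal $I\times B\to I\times I\times B$. Both observations are natural in $m$.

A suitable wfs determines a wfs $(\TrivCof,\Fib)$ whose right maps, the \emph{fibrations}, are the maps lifting against $\delta^k\hot m$ for all cofibrations $m$ and $k=0,1$~\cite[Section~2]{GS}. For a suitable awfs we use the following facts, whose proofs do not involve connections.
\begin{enumerate}[({A}1)]
\item There is an awfs $(\TC,\FF)$ generated by two copies of $\cI$, mapped to $\cE^\to$ by $\delta^0\hot(-)$ and $\delta^1\hot(-)$. Its monad algebras are the \emph{uniform fibrations}. A uniform fibration structure on $p$ is, naturally in $p$, the same as a $\TF$-algebra structure on each of the Leibniz exponentials of $p$ with $\delta^0$ and $\delta^1$~\cite[Proposition~6.4 and Theorem~6.5]{GS}.
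\item For both $\TF$ and $\FF$, there are functors over $\cE^\to$ in both directions between monad algebras and pointed endofunctor algebras~\cite[proof of Theorem~5.9]{GS}.
\item The awfs $(\TC,\FF)$ satisfies the functorial Frobenius condition if and only if, for $k=0,1$, the pullback of $\delta^k\hot m$ along a uniform fibration $p$ lifts to $\maps{\TC}$ functorially in $m\in\cI$ and $p$~\cite[Proposition~5.4 and Theorem~5.9]{GS}.
\end{enumerate}

The next definition lets us treat wfs's and awfs's together. It describes a special kind of cylindrical premodel structure in the sense of~\cite{CS}.

\begin{definition}\label{def:setting}
A \emph{cylindrical setting} is a category $\cG$ with finite limits, pullback-stable finite colimits, a cylinder, and wfs's $(\Cof,\TrivFib)$ and $(\TrivCof,\Fib)$ such that:
\begin{enumerate}[(i)]
\item all maps $0\to X$ are cofibrations, and cofibrations are closed under pullback and $\partial\hot(-)$;
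\item the fibrations are the maps lifting against $\delta^k\hot m$ for all cofibrations $m$ and $k=0,1$.
\end{enumerate}
\end{definition}

In such a setting each $\delta^k_X$ is a trivial cofibration, and the Leibniz exponential of a fibration with $\delta^k$ is a trivial fibration. Since the maps in~(ii) are cofibrations, trivial fibrations are fibrations. The symmetry gives $\partial\hot(\delta^k\hot m)\cong\delta^k\hot(\partial\hot m)$. Hence the Leibniz exponential with $\partial$ preserves fibrations, and so $\partial\hot(-)$ preserves trivial cofibrations.

\section{Weak equivalences}\label{sec:we}

In this section and the next we work in a cylindrical setting $\cG$. The present section adapts standard material: the use of homotopy classes follows Cisinski~\cite[Section~1.3]{Ci}, and cancellation properties like those of Lemma~\ref{lem:we} appear in~\cite{Sa,CS}. We give the proofs because no model structure is available.

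A \emph{homotopy} $h\co f\sim g$ between maps $A\to X$ is a map $h\co I\otimes A\to X$ with $h\delta^0=f$ and $h\delta^1=g$. If $A$ and $X$ lie over $Y$, we regard $I\otimes A$ as lying over $Y$ via $\eps$, and so may speak of homotopies over $Y$.

When $X\to Y$ is a fibration, homotopy over $Y$ is an equivalence relation. It is clearly reflexive. Given $f\sim g$ and $f\sim g'$, place these homotopies on two opposite sides of $I\otimes I\otimes A$ and the constant homotopy at $f$ on a third side. Lifting against $\partial\hot\delta^0_A$ gives $g\sim g'$ on the fourth side. We write $[A,X]_Y$ for the set of equivalence classes.

\begin{definition}
A map $f\co A\to B$ is a \emph{weak equivalence} if $f^*\co[B,X]_B\to[A,X]_B$ is bijective for every fibration $X\to B$.
\end{definition}

By pullback, $f^*\co[B,X]_Y\to[A,X]_Y$ is then bijective for every map $B\to Y$ and every fibration $X\to Y$. We do not claim the full two-out-of-three property.

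\begin{lemma}\label{lem:we}\leavevmode
\begin{enumerate}[(i)]
\item Trivial cofibrations and trivial fibrations are weak equivalences.
\item If $f$ is a weak equivalence, then $gf$ is one if and only if $g$ is.
\item If $f\sim g$, then $f$ is a weak equivalence if and only if $g$ is.
\item If $j$ is a cofibration, $q$ is a trivial fibration and $qj$ is a weak equivalence, then $j$ is a trivial cofibration. In particular, a cofibration that is a weak equivalence is trivial.
\item If $q$ is a trivial fibration and $qf$ is a weak equivalence, then so is $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), let $f\co A\to B$ be a trivial cofibration. Lifting against $f$ and against $\partial\hot f$ shows that $f^*$ is surjective and injective. If $f$ is a trivial fibration, it has a section $s$, and lifting against $\partial_A$ gives $sf\sim\id$ over $B$. So $s^*$ is inverse to $f^*$. Part~(ii) follows from $(gf)^*=f^*g^*$. Part~(iii) follows by applying~(ii) to $f=h\delta^0$ and $g=h\delta^1$.

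For~(iv), write $j\co A\to M$ and $q\co M\to B$. It suffices to show that, for a fibration $p\co X\to M$, every $a\co A\to X$ with $pa=j$ extends to a section of $p$. Since $qp$ is a fibration, it has a section $s$ with $sqj\sim a$ over $B$. Lifting $\delta^0\hot j$ against $qp$, we deform $sq$ to a map $s'\co M\to X$ over $B$ with $s'j=a$. The maps $ps'$ and $\id_M$ lie over $B$ and agree on $A$. Lifting $\partial\hot j$ against $q$ gives a homotopy $h\co ps'\sim\id_M$ that is constant on $A$. Finally, we lift $h$ through $p$ using $\delta^0\hot j$, with $s'$ at the end $0$ and $a\eps$ on $I\otimes A$. The end $1$ of this lift is the required section.

For~(v), factor $f$ as a cofibration $j$ followed by a trivial fibration $q'$. Apply~(iv) to $j$ and $qq'$, and then use~(i) and~(ii).
\end{proof}

\section{The Frobenius condition without connections}\label{sec:frob}

For a map $p\co X\to I\otimes B$, let $i_k\co X_k\to X$ be the pullback of $\delta^k_B$ along $p$. It is a cofibration and a monomorphism. We consider the following property of $\cG$:
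\begin{enumerate}
\item[(E)] for every fibration $X\to I\otimes B$, the maps $i_0$ and $i_1$ are trivial cofibrations.
\end{enumerate}

\begin{lemma}\label{lem:E}
If \textup{(E)} holds, then for every cofibration $m$ the pullback of $\delta^k\hot m$ along a fibration is a trivial cofibration. If $\cG$ is locally cartesian closed, then \textup{(E)} is equivalent to the Frobenius condition for $(\TrivCof,\Fib)$.
\end{lemma}

\begin{proof}
Let $m\co A\to B$ be a cofibration, $X\to I\otimes B$ a fibration, and $X'\to I\otimes A$ its pullback. The pullback of $\delta^k\hot m$ is the second map in
\[
X_k\to X'+_{X'_k}X_k\to X,
\]
and it is a cofibration. The first map is a pushout of $X'_k\to X'$ and the composite is $i_k$. So the first claim follows from Lemma~\ref{lem:we}(ii) and~(iv). When pushforwards exist, adjointness shows that the Frobenius condition can be tested on the maps $\delta^k\hot m$~\cite[Proposition~1.4]{GS}. Conversely, (E) is an instance of the Frobenius condition.
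\end{proof}

Let $\Gamma$ be the right adjoint of $I\otimes(-)\co\cG_{/B}\to\cG_{/I\otimes B}$. Writing $(-)^I$ for the right adjoint of the cylinder, we have $\Gamma X=B\times_{(I\otimes B)^I}X^I$. The counit $e\co I\otimes\Gamma X\to X$ induces maps $\ev_k\co\Gamma X\to X_k$ with
\begin{equation}\label{eq:counit}
e\,\delta^k=i_k\,\ev_k .
\end{equation}
The map $\ev_k$ is a pullback of the Leibniz exponential of $X\to I\otimes B$ with $\delta^k$. It is therefore a trivial fibration when $X\to I\otimes B$ is a fibration.

\begin{definition}
The cylinder is \emph{contractible} if the identity of $I\otimes B$ is connected to $\delta^0\eps$ by a finite zigzag of homotopies, natural in $B$.
\end{definition}

A homotopy between the identity and either $\delta^0\eps$ or $\delta^1\eps$ suffices, since $I\otimes\eps$ is a homotopy $\delta^0\eps\sim\delta^1\eps$. In particular, a cylinder with one connection is contractible. The next proof is modelled on the classical homotopy invariance of Hurewicz fibrations (cf.~\cite{Do}).

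\begin{theorem}\label{thm:contractible}
If the cylinder is contractible, then \textup{(E)} holds. In particular, for a contractible cylinder and a suitable wfs on $\cE$, the wfs $(\TrivCof,\Fib)$ satisfies the Frobenius condition.
\end{theorem}

\begin{proof}
Let $p\co X\to I\otimes B$ be a fibration. Let $\id=u_0,u_1,\dots,u_n=\delta^0\eps$ be endomorphisms of $I\otimes B$, with a homotopy $h_l$ in one direction or the other between $u_{l-1}$ and $u_l$. Starting from $\phi_0=\id_X$, lift the maps $h_l(I\otimes p)$ successively through $p$. This gives maps $\phi_l\co X\to X$ with $p\phi_l=u_lp$, and homotopies $\tilde h_l$ between $\phi_{l-1}$ and $\phi_l$. By Lemma~\ref{lem:we}(iii), each $\phi_l$ is a weak equivalence.

Let $Y_l\to B$ be the pullback of $p$ along $u_l\delta^0_B$, and let $\psi_l\co X_0\to Y_l$ be induced by $\phi_li_0$. We claim that each $\psi_l$ is a weak equivalence. This is clear for $\psi_0=\id$. Let $W\to I\otimes B$ be the pullback of $p$ along $h_l(I\otimes\delta^0_B)$. Its two ends are $Y_{l-1}$ and $Y_l$. The map $\tilde h_l(I\otimes i_0)$ induces a map $I\otimes X_0\to W$ over $I\otimes B$, with transpose $\chi\co X_0\to\Gamma W$. The composites of $\chi$ with the trivial fibrations $\Gamma W\to Y_{l-1}$ and $\Gamma W\to Y_l$ are $\psi_{l-1}$ and $\psi_l$. If $\psi_{l-1}$ is a weak equivalence, then so is $\chi$ by Lemma~\ref{lem:we}(v), and hence so is $\psi_l$.

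Since $u_n=\delta^0\eps$, we have $\phi_n=i_0\rho$ for some $\rho\co X\to X_0$. Moreover $Y_n=X_0$ and $\psi_n=\rho i_0$. For a fibration $Z\to X$, apply $[-,Z]_X$ to the diagram
\[
X_0\xrightarrow{i_0}X\xrightarrow{\rho}X_0\xrightarrow{i_0}X
\]
over its last term. We get three functions in which both consecutive composites are bijective, so all three are bijective. Thus $i_0$ is a weak equivalence. By~\eqref{eq:counit} and Lemma~\ref{lem:we}(ii), so is $e$, and then so is $i_1$. Lemma~\ref{lem:we}(iv) now gives~(E).
\end{proof}

We turn to cartesian cylinders. The \emph{graph} of $r\co B\to I$ is the map $\gamma_r=\langle r,\id\rangle\co B\to I\times B$. In the next theorem, the implication from~(iii) to~(i) is a variant of Coquand's argument for unbiased fibrations~\cite{Co,Ba}, corrected by a homotopy as in~\cite{CMS}. The new point is the converse.

\begin{theorem}\label{thm:cartesian}
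For a cartesian cylinder, the following are equivalent:
\begin{enumerate}[(i)]
\item property \textup{(E)} holds;
\item for all $B$, every fibration over $I\times B$ is homotopy equivalent over $I\times B$ to $I\times Z$ for some fibration $Z\to B$;
\item the graph of every map into $I$ is a weak equivalence.
\end{enumerate}
For a suitable wfs on $\cE$, each of these is necessary and sufficient for the Frobenius condition.
\end{theorem}

\begin{proof}
Assume~(i) and let $X\to I\times B$ be a fibration. Both $X_0\to X$ and $\delta^0\co X_0\to I\times X_0$ are trivial cofibrations into fibrations over $I\times B$. Lifting gives maps in both directions between $X$ and $I\times X_0$, under $X_0$ and over $I\times B$. Their composites agree with the identities on $X_0$, so they are homotopic to the identities over $I\times B$ by Lemma~\ref{lem:we}(i). This proves~(ii).

Assume~(ii) and let $r\co B\to I$. It suffices to test $\gamma_r$ against fibrations of the form $I\times Z\to I\times B$. For these, the function in question is $\gamma_r^*\co[I\times B,Z]_B\to[B,Z]_B$. Since $\eps\delta^0=\id$, the projection $\eps$ is a weak equivalence. Since $\eps\gamma_r=\id$, the function $\gamma_r^*$ is inverse to the bijection $\eps^*$. This proves~(iii).

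Assume~(iii) and let $p=\langle t,z\rangle\co X\to I\times B$ be a fibration. Note that $(I\times z)\gamma_t=p$. Since $\gamma_t$ is a weak equivalence, there are a map $H\co I\times X\to X$ with $pH=I\times z$ and a homotopy $h\co H\gamma_t\sim\id_X$ over $I\times B$. The map $H\delta^k$ factors as $i_kH_k$ with $H_k\co X\to X_k$. As $\gamma_ti_k=\delta^ki_k$, the homotopy $h$ restricts to a homotopy $h_k\co H_ki_k\sim\id_{X_k}$.

Let $q\co Z\to X$ be a fibration and let $s\co X_k\to Z$ satisfy $qs=i_k$. Lift $H$ to a map $\tilde H\co I\times X\to Z$ with $\tilde H\delta^k=sH_k$. Then $\tilde H\gamma_ti_k=sH_ki_k$, so we have a commutative square
\[
\xymatrix@C+3em{
(I\times X_k)+_{X_k}X\ar[r]^-{[sh_k,\,\tilde H\gamma_t]}\ar[d]_{\delta^0\hot i_k}&Z\ar[d]^q\\
I\times X\ar[r]_-h&X .}
\]
The end $1$ of a diagonal filler is a section of $q$ extending $s$. So $i_k$ is a trivial cofibration, which proves~(i). The last assertion follows from Lemma~\ref{lem:E}.
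\end{proof}

\begin{example}\label{ex:simplicial}
Let $I$ be the one-dimensional simplicial set with vertices $0,1,v$ and non-degenerate edges $0\to1$, $1\to0$, $1\to v$ and $v\to0$. No vertex other than $v$ has both an edge to $v$ and an edge from $v$. Hence an endomorphism of $I$ sending $0$ or $1$ to $v$ sends both of them to $v$, and then also sends $v$ to $v$. It follows that a map $I\times\Delta^n\to I$ that is constant at $v$ on $\{k\}\times\Delta^n$ sends all vertices to $v$, and so is constant.

Thus the Leibniz exponentials of $v\co1\to I$ with $\delta^0$ and $\delta^1$ are invertible, and $v$ is a fibration for any suitable wfs. The pullback of an endpoint along it is the map from the empty simplicial set to the point. This is a fibration with no section, so it is not a trivial cofibration. The Frobenius condition therefore fails.
\end{example}

\section{The functorial Frobenius condition and the generic point}\label{sec:functorial}

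We now fix a suitable awfs $(\CC,\TF)$ on $\cE$. Any awfs $(\LL,\RR)$ on $\cE$ acts pointwise on a diagram category $\cE^\cD$ (see~\cite{Ri,Sw1}). The left maps of the underlying wfs on $\cE^\cD$ are the functors $\cD\to\cE^\to$ that lift to $\maps{\LL}$, and the right maps are those that lift to $\maps{\RR}$. This is stronger than being a left or right map at each object. Both classes are preserved by restriction along any functor $\cD'\to\cD$. We equip $\cE^\cD$ with the pointwise cylinder and with the wfs's obtained in this way from $(\CC,\TF)$ and $(\TC,\FF)$.

\begin{proposition}\label{prop:diagrams}
Each $\cE^\cD$ is a cylindrical setting. The awfs $(\TC,\FF)$ satisfies the functorial Frobenius condition if and only if $\cE^\cD$ has property \textup{(E)} for every category $\cD$.
\end{proposition}

\begin{proof}
Condition~(i) of Definition~\ref{def:setting} follows by composing with the three functors of Definition~\ref{def:suitable}. By (A1) and (A2), a map of $\cE^\cD$ is a fibration if and only if its Leibniz exponentials with $\delta^0$ and $\delta^1$ are trivial fibrations. By adjointness, this is condition~(ii).

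Composing with the functor provided by the functorial Frobenius condition shows that each $\cE^\cD$ satisfies the Frobenius condition, and hence~(E). For the converse, let $\cD$ be the category of pairs consisting of an object $m\co A\to B$ of $\cI$ and a uniform fibration $p\co X\to I\otimes B$. The two projections are a cofibration and a fibration of $\cE^\cD$. By Lemma~\ref{lem:E}, the functor $(m,p)\mapsto p^*(\delta^k\hot m)$ lifts to $\maps{\TC}$. We conclude by (A3).
\end{proof}

\begin{corollary}\label{cor:contractible}
If the cylinder is contractible, then $(\TC,\FF)$ satisfies the functorial Frobenius condition.
\end{corollary}

\begin{proof}
The zigzag is natural, so the cylinder of each $\cE^\cD$ is contractible. Apply Theorem~\ref{thm:contractible} and Proposition~\ref{prop:diagrams}.
\end{proof}

For the rest of this section the cylinder is cartesian. A slice $\cE_{/S}$ has the cartesian cylinder given by the projection $I\times S\to S$. The awfs $(\CC,\TF)$ induces a suitable awfs on $\cE_{/S}$, generated by the slice of $\cI$~\cite[Proposition~4.3]{GS}. So all our definitions apply in $\cE_{/S}$. Its cofibrations and trivial fibrations are those of $\cE$. Its fibrations, however, need only lift paths that are constant in $S$.

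The \emph{generic point} is the diagonal $\Delta\co I\to I\times I$, regarded as a point of the interval of $\cE_{/I}$. For $\cD=\cE_{/I}$, consider the functor
\[
\Psi\co\cE_{/I}\to\cE^\cD,\qquad\Psi(A)(B)=A\times_IB .
\]
The component of $\Psi(\Delta)$ at $r\co B\to I$ is the graph $\gamma_r$. Thus $\Psi(\Delta)$ is itself a graph in $\cE^\cD$, and every graph in a diagram category is a restriction of it.

\begin{lemma}\label{lem:psi}
The functor $\Psi$ preserves cofibrations, trivial fibrations and trivial cofibrations.
\end{lemma}

\begin{proof}
The first two claims hold because $\Psi(f)$ is a pullback of the constant diagram on $f$. For the third, we check that $\Psi$ is a left adjoint. Choose a small dense full subcategory $\cD_0\subseteq\cD$. Each $\Psi(A)$ is cocontinuous, so it is the left Kan extension of its restriction to $\cD_0$. Hence $\Psi$ is the composite of a cocontinuous functor $\cE_{/I}\to\cE^{\cD_0}$ between locally presentable categories and left Kan extension. Both are left adjoints. Since $\Psi(\delta^k\hot m)\cong\delta^k\hot\Psi(m)$, the right adjoint of $\Psi$ preserves fibrations, and so $\Psi$ preserves trivial cofibrations.
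\end{proof}

\begin{theorem}\label{thm:generic}
For a cartesian cylinder and a suitable awfs on $\cE$, the following are equivalent:
\begin{enumerate}[(i)]
\item the generic point is a weak equivalence in $\cE_{/I}$;
\item the uniform fibrations of every slice $\cE_{/S}$, and in particular those of $\cE$, satisfy the functorial Frobenius condition;
\item the fibrations of $\cE_{/I}$ satisfy the Frobenius condition.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies~(iii). The generic point is its own graph, so (iii) implies~(i) by Theorem~\ref{thm:cartesian}.

Assume~(i). By Lemma~\ref{lem:we}(iv), we can write $\Delta=qj$ with $j$ a trivial cofibration and $q$ a trivial fibration of $\cE_{/I}$. By Lemma~\ref{lem:psi}, the map $\Psi(\Delta)$ has a factorization of the same kind. By restriction, so does every graph in every diagram category. Theorem~\ref{thm:cartesian} and Proposition~\ref{prop:diagrams} now give~(ii) for $S=1$.

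For general $S$, the pullback functor $\cE_{/I}\to\cE_{/I\times S}$ is a left adjoint that commutes with the cylinders and preserves cofibrations and trivial fibrations. It therefore preserves trivial cofibrations. It sends $\Delta$ to the generic point for $\cE_{/S}$, which is thus a weak equivalence. So the preceding argument applies to $\cE_{/S}$.
\end{proof}

\begin{example}\label{ex:group}
Suppose that $I$ is a group object, and write $a$ for the endpoint $0$. The automorphism $(s,r)\mapsto(sa^{-1}r,r)$ of the interval of $\cE_{/I}$ carries an endpoint to the generic point. The latter is therefore a trivial cofibration, and the functorial Frobenius condition holds.
\end{example}

\section{The generic point in presheaf categories}\label{sec:presheaf}

We show that condition~(ii) of Theorem~\ref{thm:generic} can often be tested at $S=1$ alone. In this section, $\cE$ is the category of presheaves on a small category $\bC$ with finite products, whose objects we identify with representables. We assume:
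\begin{enumerate}[({P}1)]
\item the cylinder is cartesian, $I$ is an object of $\bC$, and two maps $c\to I$ in $\bC$ are equal if they agree on all points $1\to c$;
\item the suitable awfs $(\CC,\TF)$ is algebraically free on a category $\cM$ whose objects form a pullback-stable class of monomorphisms and whose morphisms are all pullback squares between them.
\end{enumerate}
By~\cite[Proposition~4.16]{GS}, we may take for $\cI$ the maps of $\cM$ with representable codomain.

Let $X\to Y$ be a map. A \emph{box} in $X$ at stage $c\in\bC$ is a tuple $b=(k,\varphi,\beta,u)$ consisting of $k\in\{0,1\}$, a sieve $\varphi\subseteq c$ in $\cM$, a map $\beta\co I\times c\to Y$, and a lift $u$ of $\beta$ to $X$ defined on $(I\times\varphi)\cup(\{k\}\times c)$. Boxes restrict along maps of $\bC$. For $i\in I(c)$, we call the pair $(b,i)$ \emph{proper} if $i\neq k$ and $\varphi\neq c$, that is, if $u(i,\id_c)$ is undefined. Unfolding the definition, a uniform fibration structure assigns to each pair $(b,i)$ an element $\fillop(b,i)\in X(c)$ over $\beta(i,\id_c)$. This assignment must commute with restriction, and must take the value $u(i,\id_c)$ when $(b,i)$ is not proper.

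We use the description of free uniform fibrations by well-founded terms, which is an instance of Swan's W-types with reductions~\cite{Sw2}. For $f\co A\to Y$, define an increasing sequence of presheaves over $Y$ by $T^0=A$ and
\[
T^{\alpha+1}(c)=A(c)\sqcup\{\text{proper pairs $(b,i)$ with $b$ a box in $T^\alpha$ at stage $c$}\},
\]
taking unions at limit ordinals. The pair $(b,i)$ lies over $\beta(i,\id_c)$. Its restriction along $g\co d\to c$ is $(bg,ig)$ if this pair is proper, and $u(ig,g)$ otherwise. The sequence stabilizes at any infinite regular cardinal exceeding the number of arrows of $\bC$. We write $Tf$ for its union and call the elements \emph{terms}. The \emph{rank} of a term is the least $\alpha$ such that it lies in $T^\alpha$. The values of $u$ have smaller rank than $(b,i)$.

Setting $\fillop(b,i)=(b,i)$ on proper pairs makes $Tf\to Y$ a uniform fibration. A commutative square $f\to f'$ acts on terms by recursively postcomposing $\beta$ and $u$, leaving $k$, $\varphi$ and $i$ unchanged. So $T$ is a functor from $\cE^\to$ to uniform fibrations, and the inclusion $A\to Tf$ is natural.

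Now fix a map $j\co A\to M$ of $\cE_{/I}$, and write $\rho\co M\to I$ for the structure map. A box in an object over $M$ is \emph{vertical} if $\rho\beta$ factors through the projection $I\times c\to c$. We define \emph{vertical terms} of $Tj$ by recursion: they are the elements of $A$, and the proper pairs $(b,i)$ such that $b$ and all values of $u$ are vertical. They form a subpresheaf $V\subseteq Tj$.

\begin{lemma}\label{lem:vertical}
If $V\to M$ has a section under $A$, then $j$ is a trivial cofibration of $\cE_{/I}$.
\end{lemma}

\begin{proof}
Let $X\to M$ be a fibration of $\cE_{/I}$ and let $a\co A\to X$ be a map over $M$. The Leibniz exponentials of $X\to M$ with the endpoints, formed in $\cE_{/I}$, are trivial fibrations. So they admit fillers against $\cM$ that are natural in pullback squares. By transposition, $X$ has an operation $\fillop$ as above, defined on vertical boxes. Define $\theta\co V\to X$ by recursion on rank, by $\theta|_A=a$ and
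\[
\theta\big((k,\varphi,\beta,u),i\big)=\fillop\big((k,\varphi,\beta,\theta u),i\big).
\]
The two conditions on $\fillop$ show inductively that $\theta$ commutes with restriction. Composing $\theta$ with the given section yields a section of $X\to M$ extending $a$.
\end{proof}

The next lemma is the main step. It shows that a natural choice of terms can only use vertical boxes.

\begin{lemma}\label{lem:reflect}
If $\Psi(j)$ is a trivial cofibration, then $j$ is a trivial cofibration of $\cE_{/I}$.
\end{lemma}

\begin{proof}
Applying $T$ pointwise to $\Psi(j)$ gives a fibration of the diagram category. Lifting $\Psi(j)$ against it, we obtain sections of $T(j\times_IB)\to M\times_IB$ under $A\times_IB$, natural in $B\in\cE_{/I}$. We use only the objects $\id_I$ and $\pr_1\co I\times I\to I$. They give sections
\[
\sigma\co M\to Tj,\qquad\sigma'\co M\times I\to T(j\times I).
\]
Let $\pi\co M\times I\to M$ be the projection, and for $w\co I\to I$ let $s_w=\langle\id,w\rho\rangle\co M\to M\times I$. These maps are induced by maps of $\cE_{/I}$. Writing $\pi_*$ and $(s_w)_*$ for their actions on terms, naturality gives
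\begin{equation}\label{eq:natural}
\pi_*\sigma'=\sigma\pi,\qquad\sigma's_w=(s_w)_*\sigma .
\end{equation}

For $t\in Tj(c)$, let $r_t\co c\to I$ be its image in $I$. Call $t$ \emph{movable} if there is $t'\in T(j\times I)(c\times I)$ such that
\begin{equation}\label{eq:movable}
\pi_*t'=t\cdot\pr,\qquad t'\cdot\langle\id_c,wr_t\rangle=(s_w)_*t\quad\text{for all }w\co I\to I,
\end{equation}
where $\pr\co c\times I\to c$ is the projection. For $x\co c\to M$, the term $\sigma(x)$ is movable: take $t'=\sigma'(x\times I)$ and use~\eqref{eq:natural}. By Lemma~\ref{lem:vertical}, it suffices to show that movable terms are vertical. We argue by induction on rank, the case $t\in A(c)$ being trivial.

Let $t=((k,\varphi,\beta,u),i)$ be a proper pair, with $t'$ as in~\eqref{eq:movable}. Since $\pr$ has a section, the restriction of this pair along $\pr$ is still proper. The first equation of~\eqref{eq:movable} therefore forces
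\[
t'=\big((k,\varphi\times I,\beta',u'),\,i\,\pr\big),
\]
where, in terms of generalized elements $(z,y,x)$ of $I\times c\times I$,
\[
\beta'(z,y,x)=\big(\beta(z,y),v(z,y,x)\big),\qquad\pi_*u'(z,y,x)=u(z,y)
\]
for some $v\co I\times c\times I\to I$. The restriction of $t'$ along a section of $\pr$ is again a proper pair. So the second equation of~\eqref{eq:movable} says that
\begin{equation}\label{eq:components}
v\big(z,y,wr_t(y)\big)=w\rho\beta(z,y),\qquad u'\big(z,y,wr_t(y)\big)=(s_w)_*u(z,y).
\end{equation}
Taking $w$ constant at a point $e$ of $I$ gives $v(z,y,e)=e$. By (P1), $v$ is the third projection. Taking $w=\id$ then gives $r_t(y)=\rho\beta(z,y)$. Hence the box of $t$ is vertical.

Finally, let $t_1=u(z,g)$ be a value of $u$, with $z\co d\to I$ and $g\co d\to c$. We have just shown that $r_{t_1}=r_tg$. Define $t_1'\in T(j\times I)(d\times I)$ by $t_1'(y,x)=u'(z(y),g(y),x)$. The equation for $\pi_*u'$ and the second equation of~\eqref{eq:components} show that $t_1$ and $t_1'$ satisfy~\eqref{eq:movable}. So $t_1$ is movable, and it is vertical by induction. Thus $t$ is vertical.
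\end{proof}

\begin{theorem}\label{thm:converse}
Under the assumptions of this section, $(\TC,\FF)$ satisfies the functorial Frobenius condition if and only if the generic point is a weak equivalence in $\cE_{/I}$.
\end{theorem}

\begin{proof}
One direction is contained in Theorem~\ref{thm:generic}. For the other, factor $\Delta$ in $\cE_{/I}$ as a cofibration $j$ followed by a trivial fibration $q$. The map $\Psi(\Delta)=\Psi(q)\Psi(j)$ is a graph, so it is a weak equivalence by Proposition~\ref{prop:diagrams} and Theorem~\ref{thm:cartesian}. By Lemmas~\ref{lem:psi} and~\ref{lem:we}(iv), $\Psi(j)$ is a trivial cofibration. By Lemma~\ref{lem:reflect}, so is $j$. Hence $\Delta$ is a weak equivalence.
\end{proof}

\section{Cubical sets}\label{sec:cubes}

Write $2=\{0,1\}$, and fix any set of functions $2^n\to2$, of varying arities. Let $\Box$ be the category with objects $2^n$ whose maps are generated, under composition and cartesian product of functions, by the chosen functions, the two points $2^0\to2$, the map $2\to2^0$, the symmetry of $2^2$, and possibly the diagonal $2\to2^2$. We call $\Box$ a \emph{Boolean cube category}, with or without diagonals. For the cases generated by connections and reversals, compare~\cite{BM}.

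An \emph{operation} is a map $2^n\to2$ in $\Box$. With diagonals, the maps of $\Box$ are all tuples of operations. Without diagonals, they are the tuples of operations that depend on pairwise disjoint sets of variables. We view operations as polynomials over $\mathbb{F}_2$ and distinguish three cases.
\begin{itemize}
\item $\Box$ is \emph{unary} if every operation depends on at most one variable. This gives the cartesian cubes and the cubes of~\cite{BCH}, each with or without reversals.
\item $\Box$ is \emph{linear} if it is not unary and all operations have degree at most one. Substituting constants then yields $x+y+a$ for some $a$, hence $x+1$ and $x+y$. So all polynomials of degree at most one are operations.
\item $\Box$ is \emph{nonlinear} otherwise.
\end{itemize}

Let $\cE$ be the category of presheaves on $\Box$. We write $X(n)$ for $X(2^n)$ and $I^n$ for the representables. The cylinder is the cocontinuous extension of $I^n\mapsto I^{1+n}$. The description of the maps of $\Box$ gives, first for representable and then for all $X$, a bijection
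\begin{equation}\label{eq:tensor}
(I\otimes X)(n)=\coprod_{t\in I(n)}X(n_t),
\end{equation}
natural in $X$. Here $n_t=n$ with diagonals, while without diagonals $n_t$ counts the variables on which $t$ does not depend. The two constant operations index the images of $\delta^0$ and $\delta^1$. With diagonals, the cylinder is cartesian.

Let $(\CC,\TF)$ be the awfs algebraically free on all monomorphisms and pullback squares, as in~\cite[Section~8]{GS}. It exists by Garner's small object argument~\cite{Ga} and~\cite[Proposition~4.16]{GS}.

\begin{lemma}\label{lem:monos}
The cofibrations of $\cE^\cD$ are the pointwise monomorphisms whose naturality squares are pullbacks. The awfs $(\CC,\TF)$ is suitable.
\end{lemma}

\begin{proof}
Such a map factors through the generating category, so it is a cofibration. For the converse we use the partial map classifier $P_BA\to B$ of a map $A\to B$. A map $Z\to P_BA$ consists of a map $Z\to B$, a subobject $S\subseteq Z$, and a lift $S\to A$. Given a monomorphism $Z'\to Z$, we may regard a subobject of $Z'$ as a subobject of $Z$. This gives $P_BA\to B$ fillers that are natural in pullback squares and functorial in $A\to B$. A cofibration $m\co A\to B$ of $\cE^\cD$ therefore lifts against $P_BA\to B$, and so it is a retract of the inclusion $A\to P_BA$. That inclusion is a pullback of the constant diagram $1\to\Omega$. It thus has the stated property, which passes to retracts.

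The class just described contains all maps $0\to X$ and is closed under pullback. By~\eqref{eq:tensor}, $\partial\hot m$ is in each dimension a coproduct of identities and components of $m$, naturally in $m$. So the class is closed under $\partial\hot(-)$. Taking for $\cD$ the domains of the three functors in Definition~\ref{def:suitable} proves suitability.
\end{proof}

In particular, the cofibrations of $\cE$ are the monomorphisms. We first treat the cases that are not covered by Corollary~\ref{cor:contractible} or Example~\ref{ex:group}. The next proposition is a functorial counterpart of the construction of $\Pi$-types in~\cite{BCH}.

\begin{proposition}\label{prop:bch}
If $\Box$ is unary and has no diagonals, then the functorial Frobenius condition holds.
\end{proposition}

\begin{proof}
We claim that for every map $X\to I\otimes B$ the following square is a pushout:
\[
\xymatrix@C+2em{
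\Gamma X+\Gamma X\ar[r]^{\ev_0+\ev_1}\ar[d]_\partial&X_0+X_1\ar[d]\\
I\otimes\Gamma X\ar[r]_e&X .}
\]
In dimension $n$, both vertical maps are the inclusions of the parts lying over constant $t\in I(n)$. If $t$ is not constant, then $t$ and the other $n-1$ variables form an automorphism of $2^n$. Restriction along it identifies $\Gamma X(n-1)$ with the set of elements of $X(n)$ lying over the summand $t$ of $(I\otimes B)(n)$. This bijection is the summand $t$ of $e$, which proves the claim.

The square is natural, so it is also a pushout in every $\cE^\cD$. Let $X\to I\otimes B$ be a fibration there, and let $N$ be the pushout of $\delta^1_{\Gamma X}$ and $\ev_1$. The map $f\co\Gamma X\to N$ given by the end $0$ is a cofibration, being the composite of $\Gamma X\to\Gamma X+X_1$ and a pushout of $\partial_{\Gamma X}$. It is homotopic to the composite of the trivial fibration $\ev_1$ and the trivial cofibration $X_1\to N$. By Lemma~\ref{lem:we}, $f$ is a trivial cofibration. By the claim, $i_0$ is a pushout of $f$. The same argument applies to $i_1$, and we conclude by Proposition~\ref{prop:diagrams}.
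\end{proof}

Suppose now that $\Box$ has diagonals. For a monomorphism $m\co A\to B$ and a map $r\co B\to I$, let
\[
m_r\co(I\times A)+_AB\to I\times B
\]
be the union of $I\times A$ and the graph of $r$. The \emph{unbiased fibrations} are the maps lifting against all $m_r$~\cite{Aw,Ba}. For constant $r$ we recover the maps $\delta^k\hot m$. The skeletal decomposition in the next proof is the usual one for Eilenberg--Zilber categories~\cite{BeM,ACCRS}.

\begin{proposition}\label{prop:unbiased}
If $\Box$ is unary and has diagonals, then every $m_r$ is a trivial cofibration. Hence the fibrations are exactly the unbiased fibrations, and the Frobenius condition holds.
\end{proposition}

\begin{proof}
Call a monomorphism $m$ over $I$ \emph{good} if $m_r$ is a trivial cofibration. The map $m_r$ is the Leibniz construction for a natural transformation between cocontinuous functors. So good maps are closed under coproducts, pushouts, and finite and sequential composites. Call an object $B$ over $I$ good if $0\to B$ is, that is, if $\gamma_r$ is a trivial cofibration. Lemma~\ref{lem:we}(ii) and~(iv) give two facts.
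\begin{enumerate}[(a)]
\item A monomorphism $m\co A\to B$ between good objects is good. Indeed, $\gamma_r$ is a pushout of $\gamma_{rm}$ followed by $m_r$.
\item An object $r\co B\to I$ is good if $r$ is constant at an endpoint, or if it is a projection $I\times C\to I$. The first case is immediate. In the second, $\gamma_r\delta^0_C=\delta^0_{I\times C}\delta^0_C$.
\end{enumerate}
By~(a), it suffices to show that every object $B$ over $I$ is good.

Let $\sk_nB$ be the subobject generated by the cubes of dimension at most $n$, with $\sk_{-1}B=0$. Call $x\in B(n)$ \emph{non-degenerate} if it is not in $\sk_{n-1}B$. Choose one such $x$ in each orbit of the automorphism group of $2^n$. Let $G_x$ be its stabilizer and put $Q_x=I^n/G_x$. We claim that $\sk_{n-1}B\to\sk_nB$ is a pushout of the coproduct of the inclusions $\sk_{n-1}Q_x\to Q_x$.

Call a map $2^l\to2^n$ a \emph{projection} if its components are non-constant and involve distinct variables. A projection has a section, and any other map factors through $2^{n-1}$. It follows that the cubes of $\sk_nB$ outside $\sk_{n-1}B$ are exactly the $xe$ with $x$ a chosen cube and $e$ a projection. Suppose that $xe=x'e'$ are two such expressions. Let $d$ be the section of $e$ that sets the unused variables to $0$. Then $x=x'e'd$, so $g=e'd$ is a projection and hence an automorphism. In particular it has no constant component. So $e'$ only involves variables used by $e$, and $e'=ge$. From $x=x'g$ we get $x=x'$ and $g\in G_x$. This proves the claim.

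Each $Q_x$ is good. Indeed, the map $Q_x\to I$ is given by a $G_x$-invariant operation. If this is constant, we use~(b). Otherwise we may choose $x$ in its orbit so that the operation is the first variable. Then $G_x$ acts only on the other variables, so $Q_x=I\times(I^{n-1}/G_x)$, and~(b) applies again.

Assume inductively that all objects over $I$ equal to their $(n-1)$-skeleton are good. Then $\sk_{n-1}Q_x\to Q_x$ is good by~(a). Hence so is $\sk_{n-1}B\to\sk_nB$ for every $B$, which completes the induction. Composing these inclusions shows that $B$ is good. The Frobenius condition follows from Theorem~\ref{thm:cartesian}.
\end{proof}

In particular, the fibrations of the cartesian cubical model structure of~\cite{CMS,Aw}, with all monomorphisms as cofibrations, are characterized by lifting from the two endpoints. The preceding proof is not natural in $B$, because maps need not preserve non-degenerate cubes. This cannot be repaired.

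\begin{proposition}\label{prop:not-functorial}
If $\Box$ is unary and has diagonals, then the functorial Frobenius condition fails. The same is true for every suitable awfs satisfying \textup{(P2)}.
\end{proposition}

\begin{proof}
Condition (P1) holds. By Theorem~\ref{thm:converse}, it suffices to show that the generic point is not a weak equivalence in $\cE_{/I}$. Regard $I\times I$ as lying over $I$ by the second projection, and consider the subpresheaf
\[
U=\{(s,r)\mid s=r\text{ or $r$ is constant}\}\subseteq I\times I .
\]
Let $r\in I(n)$ and $\beta\in I(1+n)$, and suppose that $(\beta(k,-),r)\in U$. If $\beta$ does not depend on its first variable, then the whole path $(\beta,r)$ lies in $U$. Otherwise $\beta(k,-)$ is constant, so $r$ is constant, and the path again lies in $U$. Thus the Leibniz exponentials of $U\to I\times I$ with the endpoints, formed in $\cE_{/I}$, are invertible. So this inclusion is a fibration of $\cE_{/I}$. The generic point factors through it, but it has no section since $U\neq I\times I$.
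\end{proof}

The last case uses an invariant built from symmetric squares. The idea of using $I^2$ modulo its symmetry as an obstruction comes from the examples of Buchholtz, Coquand and Sattler discussed in the introductions of~\cite{ACCRS,CS}.

\begin{proposition}\label{prop:linear}
If $\Box$ is linear and has no diagonals, then the Frobenius condition fails.
\end{proposition}

\begin{proof}
Use variables $x_1,x_2$ on $2^2$ and $x_1,x_2,z$ on $2^3$. Let $\tau$ exchange $x_1$ and $x_2$, and put $s=x_1+x_2$. Call a square or a $3$-cube of a presheaf $Y$ \emph{symmetric} if it is fixed by $\tau$. A \emph{colouring} of $Y$ is a function $\chi$ from its symmetric squares to $\{0,1\}$ such that:
\begin{itemize}
\item $\chi$ agrees on the ends $z=0$ and $z=1$ of every symmetric $3$-cube;
\item $\chi(ys)=0$ for every $y\in Y(1)$.
\end{itemize}
Colourings form a contravariant functor $\Col$. Taking fixed points of an involution preserves pushouts along monomorphisms and unions of chains. So $\Col$ turns these colimits into limits.

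We claim that $\Col$ inverts trivial cofibrations. First consider $\delta^k_B$. It has a retraction, so $\Col(\delta^k_B)$ is surjective. By~\eqref{eq:tensor}, a symmetric square $(t,b)$ of $I\otimes B$ has one of two forms. If $t=s+a$, then the square is the restriction of a $1$-cube along $s$, and has colour $0$. Otherwise $t$ is constant and $b$ is symmetric, and then $(0,b)$ and $(1,b)$ are the ends of the symmetric cube $(z,b)$. Hence $\Col(\delta^k_B)$ is also injective. For a monomorphism $m\co A\to B$, the map $\delta^k_B$ is a pushout of $\delta^k_A$ followed by $\delta^k\hot m$. So $\Col$ inverts $\delta^k\hot m$. Monomorphisms are generated by a set~\cite[Proposition~1.2.27]{Ci}, so every trivial cofibration is a retract of a transfinite composite of pushouts of such maps. The claim follows.

Let $K=I^2/\tau$, and let $\kappa\in K(2)$ be the class of the identity, which is symmetric. We check that the indicator function of $\kappa$ is a colouring. The square $\kappa$ is not of the form $ys$, since $s$ is not injective. A $3$-cube whose end $k$ is $\kappa$ is represented by a map
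\[
f=\big(x_1+a(z+k),\;x_2+b(z+k)\big),
\]
with $ab=0$ because there are no diagonals. If its class is symmetric, then $f\tau=\tau f$, so $a=b=0$ and both ends are $\kappa$.

Choose a trivial cofibration $K\to Z$ such that $Z\to1$ is a fibration. By the claim, the indicator of $\kappa$ extends to a colouring $\chi$ of $Z$. On the cartesian product $I\times Z$, put $\chi'(t,y)=0$ if $t$ is constant and $\chi'(t,y)=\chi(y)$ otherwise. Since operations have degree at most one, the two ends of an operation $2^3\to2$ are both constant or both non-constant. So $\chi'$ is a colouring. It vanishes on $\{0\}\times Z$, whereas $\chi'(s,\kappa)=1$. Thus $\chi'$ and the zero colouring are distinct but have the same restriction, and $\{0\}\times Z\to I\times Z$ is not a trivial cofibration. But it is the pullback of $\delta^0_1\co1\to I$ along the fibration $I\times Z\to I$.
\end{proof}

\begin{theorem}\label{thm:classification}
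For presheaves on a Boolean cube category, with all monomorphisms as cofibrations, the ordinary and the functorial Frobenius conditions hold as follows:
\[
\begin{array}{l|cc}
&\text{with diagonals}&\text{without diagonals}\\\hline
\text{unary}&\text{ordinary only}&\text{both}\\
\text{linear}&\text{both}&\text{neither}\\
\text{nonlinear}&\text{both}&\text{both}
\end{array}
\]
\end{theorem}

\begin{proof}
The first row is Propositions~\ref{prop:bch}, \ref{prop:unbiased} and~\ref{prop:not-functorial}. In the linear case with diagonals, $I$ is a group under addition, so Example~\ref{ex:group} applies. The linear case without diagonals is Proposition~\ref{prop:linear}.

In the nonlinear case, write an operation of degree at least two as a multilinear polynomial. Choose one of its monomials that is minimal under divisibility among those of degree at least two. Keep two variables of this monomial, set its other variables to $1$, and set all remaining variables to $0$. The result is an operation $(z+a)(x+b)+c$, which is a homotopy in $z$ between a constant and $x+b+c$. If $b+c=1$, then $x+1$ is an operation and we compose with it. In either case we get a homotopy between the identity and a constant. So the cylinder is contractible, and Corollary~\ref{cor:contractible} applies.
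\end{proof}

In the first two rows the cylinder is not contractible, since a homotopy $az+bx+c$ does not change the coefficient of $x$. So contractibility is necessary for neither condition.

\begin{remark}\label{rem:sharp}
Hypothesis (P2) cannot be removed from Theorem~\ref{thm:converse}. On cartesian cubical sets, consider the awfs whose left class consists of all maps and whose right class consists of the isomorphisms. It is generated by the maps $0\to I^n$ and $I^n+I^n\to I^n$, and it is suitable. A map is now a fibration exactly when its Leibniz exponentials with the endpoints are invertible. So $(\TrivCof,\Fib)$ is an orthogonal factorization system, for which the ordinary and functorial Frobenius conditions agree.

The graph of each map $I^n\to I$ is a trivial cofibration, by the argument for~(b) in the proof of Proposition~\ref{prop:unbiased}. Every graph is a colimit of these, and the left class of an orthogonal factorization system is closed under colimits. By Theorem~\ref{thm:cartesian}, both Frobenius conditions hold. On the other hand, the inclusion $U\to I\times I$ from the proof of Proposition~\ref{prop:not-functorial} is still a fibration of $\cE_{/I}$. So the generic point is not a weak equivalence in $\cE_{/I}$.
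\end{remark}

\end{document}
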